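\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
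\DeclareMathOperator{\dv}{div}

\title{Moduli Space of Legendrian Curves on Adjoint Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a homogeneous contact Fano manifold of Picard number one and dimension at least five, and let $C$ be a smooth projective curve of any genus. We show that in large degree the space of Legendrian maps $C\to X$ has exactly one component whose members pass through many general points, and that this component is generically smooth of the expected dimension. In types $C$, $F_4$, $E_6$, $E_7$, $E_8$ it is the whole space, which is then a normal local complete intersection. In the remaining types, the other components come from Legendrian quadrics or, for $B_3$ and $G_2$, from scrolls of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex simple group of adjoint type with Lie algebra $\fg$. Its closed orbit $X\subset\BP(\fg)$, the adjoint variety, has odd dimension $2n+1$ and carries a contact structure
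\[
0\to F\to T_X\xrightarrow{\ \theta\ }L\to0 .
\]
A map $f:C\to X$ from a smooth projective curve is \emph{Legendrian} if it is tangent to $F$. The adjoint varieties are the twistor spaces of the compact quaternion-K\"ahler symmetric spaces \cite{Sal82}, and Legendrian curves project to branched minimal surfaces there. This correspondence has motivated much work on the dimension and the irreducibility of their moduli spaces. In positive genus that work has concentrated on $X=\BP^3$. Here we treat both questions in higher dimension, for every curve $C$ and all large degrees.

Throughout the paper we assume that $\Pic(X)=\mathbb ZH$ with $H$ ample and that $n\geqslant2$. This excludes only type $A$ and $\BP^3$. Write $c_1(F)=mH$, so that $m=2n$ for $X=\BP^{2n+1}$ and $m=n$ otherwise. For $C$ of genus $g$, the scheme $\Leg_e(C,X)$ of Legendrian maps of $H$-degree $e$ has expected dimension
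\[
D_e=me+(2n+2)(1-g).
\]

Two kinds of special curves appear in the answer. If $\fg=\so_{n+4}$, then $X$ is the variety of lines on a smooth quadric $Q^{n+2}$, and the lines through a fixed point form a \emph{Legendrian quadric} $Q^n\subset X$. For $\so_8$, triality gives three families of these. Secondly, we call $f$ \emph{$r$-ruled} if there is a morphism $\Lambda$ of Pl\"ucker degree at most $r$ from $C$ to the variety of $(n-1)$-planes in $X$ such that $f(p)\in\Lambda(p)$ for all $p$.

\begin{theorem}\label{main}
Fix $X$, $g$ and an integer $k\geqslant2$. There are constants $r=r(X,g)$ and $e_0=e_0(X,g,k)$ with the following property. For every curve $C$ of genus $g$ and every $e\geqslant e_0$, the scheme $\Leg_e(C,X)$ has a generically smooth component $M_e$ of dimension $D_e$ whose members pass through $k$ general points of $X$. The other components are as follows.
\begin{itemize}
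\item If $\fg$ is $\mathfrak{sp}_{2n+2}$, $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$ or $\mathfrak e_8$, there are none.
\item If $\fg=\so_{n+4}$, there is exactly one for $n\geqslant5$, and there are exactly three for $n=4$. They have dimension $D_e+(n+2)g$ and parametrize maps to Legendrian quadrics.
\item If $\fg$ is $\so_7$ or $\fg_2$, each of them generically parametrizes $r$-ruled maps or, for $\so_7$, maps to Legendrian quadrics.
\end{itemize}
\end{theorem}

Once $k$ is large in terms of $X$ and $g$, the special curves cannot pass through $k$ general points, so this property characterizes $M_e$. In the first case of the theorem we obtain more.

\begin{theorem}\label{irred}
Let $\fg$ be $\mathfrak{sp}_{2n+2}$ with $n\geqslant2$, $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$ or $\mathfrak e_8$.
\begin{enumerate}
\item For $e$ large in terms of $X$ and $g$, the scheme $\Leg_e(C,X)$ is an integral, locally factorial, local complete intersection. The Hilbert scheme of smooth connected Legendrian curves of genus $g$ and degree $e$ in $X$ is then irreducible whenever it is non-empty.
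\item For every $e\geqslant1$, the scheme $\Leg_e(\BP^1,X)$ is integral of dimension $me+2n+2$.
\end{enumerate}
\end{theorem}

We say that $f$ is \emph{free} if $\Leg_e(C,X)$ is smooth of dimension $D_e$ at $[f]$. The proofs rest on an analysis of all families whose dimension is close to $D_e$, which has the following consequence.

\begin{theorem}\label{nonfree}
For every $c\geqslant0$ there are constants $r$ and $e_0$, depending on $X,g,c$, with the following property. If $e\geqslant e_0$ and $M\subset\Leg_e(C,X)$ is an irreducible locus of non-free maps with $\dim M\geqslant D_e-c$, then either a general member of $M$ maps to a Legendrian quadric, or $\fg\in\{\so_7,\fg_2\}$ and a general member is $r$-ruled.
\end{theorem}

We do not make $e_0$ explicit, and we do not enumerate the ruled components for $\so_7$ and $\fg_2$.

\subsection{Geometric Manin's Conjecture}
For the full morphism space $\Mor(C,X)$ of a Fano manifold with trivial Brauer group, Geometric Manin's Conjecture \cite{LT19,LRT25} predicts one main component in each sufficiently positive class. All other components should be explained by a bounded family of accumulating varieties. Theorem \ref{main} is the corresponding statement for maps satisfying the differential equation $f^*\theta=0$, with $c_1(F)$ in the role of $-K_X$. A Legendrian quadric $Q^n$ is accumulating because every curve on it is Legendrian and $-K_{Q^n}=c_1(F)|_{Q^n}$.

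\begin{example}
Ruled components do occur. Let $e$ be large. For $\fg_2$, the degree $e$ covers of lines form a locus of dimension $2e+6-g=D_e+5g$. For $\so_7$, the maps to the six-dimensional family of planes in $X$ form a locus of dimension $3e+8-2g=D_e+6g$. Neither locus is contained in $M_e$ or in the locus of maps to Legendrian quadrics.
\end{example}

\subsection{Results and strategies}
The open Schubert cell of $X$ is a Heisenberg group $W\times\BC$, where $W$ is a symplectic vector space. The lines tangent to $F$ through the origin form a variety $Z\subset\BP(W)$. A general translate of a Legendrian map is described by a $W$-valued function with simple poles $p_1,\dots,p_e$, whose residues span points $\ell_1,\dots,\ell_e$ of $Z$. We call a family of maps \emph{$N$-generic} if $N$ of the pairs $(p_i,\ell_i)$ are independent general points of $C\times Z$. We fix a large $N$ and divide the components according to this property.

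\subsubsection{\textbf{Accumulating components}}
If a family of nearly maximal dimension is not $N$-generic, then the residues can be rescaled almost independently. We show that this forces almost all of them into an isotropic subbundle of $W\otimes\CO_C$ of bounded degree, whose fibres contain divisors of $Z$. Such divisors are easy to list, and they produce the quadrics and the scrolls.

\subsubsection{\textbf{The main component}}
When a residue tends to zero, a line breaks off the curve. We prove that an $N$-generic family of nearly maximal dimension degenerates to a curve of bounded degree with many lines attached, almost all of them general. This is a Legendrian form of Movable Bend-and-Break. The resulting comb is unobstructed, so two $N$-generic components cannot meet along an $N$-generic divisor. Grothendieck's connectedness theorem then gives uniqueness.

\subsection{Comparison to unconstrained maps}
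There are two differences from the usual theory of free curves. First, a transverse union of two Legendrian branches can be smoothed to a Legendrian curve only if their tangent lines are orthogonal for the symplectic form on $F$. The lines that can be attached to $f$ therefore form a divisor $I(f)\subset C\times Z$ which depends on $f$ and may be reducible or non-reduced. Secondly, the sheaf of infinitesimal deformations is the kernel of a differential operator and is not coherent. To compare it with vector bundles, we have to bound the number of branch points of $f$.

\subsection{Previous works}
Bryant \cite{Bry82} showed that every curve admits a Legendrian embedding in $\BP^3$. Spaces of rational Legendrian curves were studied by Loo \cite{Loo89} in $\BP^3$ and by Kobak and Loo \cite{KL98} in $\BP^{2n+1}$; the dimension in Theorem \ref{irred}(2) is due to them for projective space. See also \cite{Mur22}. Ye \cite[Question 1]{Ye92} asked whether the Hilbert scheme of smooth Legendrian curves of genus $g$ and degree at least $g+3$ in $\BP^3$ is irreducible when non-empty. Theorem \ref{irred}(1) answers the higher-dimensional version of this question in large degree. For a fixed curve of positive genus and target $\BP^3$, Chi and Mo \cite{CM96} bounded the dimensions of the components between $2e-4g+4$ and $2e-g+4$ for large $e$, and Chi \cite{Chi00} found a component of the expected dimension for infinitely many $e$. On other contact manifolds, lines and conics are studied in \cite{Keb01,Kwo23}. The recent preprints \cite{OAI26,Fu26} show that every contact Fano manifold is an adjoint variety. We do not use this.

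Several of our techniques have well-known sources. Induction by breaking off lines goes back to \cite{HRS04}, and Movable Bend-and-Break is developed in \cite{BLRT22}. Removing obstructions by attaching general teeth is the method of \cite{GHS03}. Maps to flag varieties are described by their principal parts in \cite{BHMM94}, and residue conditions similar to ours appear in \cite{Bry88}.

\medskip
\noindent\textbf{Leitfaden:} Section \ref{prelim} constructs the space of Legendrian combs. Section \ref{defect} contains the breaking lemma. Section \ref{accum} classifies the large families that are not $N$-generic. Section \ref{maincomp} treats the $N$-generic ones and proves the three theorems.

\section{Preliminaries}\label{prelim}

We work over $\BC$. The curve $C$ is smooth, projective and connected of genus $g$, with canonical bundle $K$. A quantity is \emph{bounded}, or $O(1)$, if it is bounded in terms of $X$, $g$ and the constants named in the statement at hand. In particular, bounds never depend on $e$ or on the moduli of $C$. Sheaves on $C$ are taken in the analytic topology.

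\subsection{Deformation theory of Legendrian maps}
For $e\geqslant1$, the scheme $\Leg_e=\Leg_e(C,X)$ is the zero scheme of $f^*\theta\in H^0(K\otimes f^*L)$ in the space of morphisms of degree $e$. Near $[f]$ it is cut out by $h^1(f^*T_X)+h^0(K\otimes f^*L)$ equations in a smooth germ of dimension $h^0(f^*T_X)$. Since
\[
\chi(f^*T_X)-\chi(K\otimes f^*L)=D_e,
\]
every component has dimension at least $D_e$, and $\Leg_e$ is a local complete intersection if equality always holds.

The linearized equation is the differential operator
\[
\nabla:f^*T_X\to K\otimes f^*L,\qquad \xi\mapsto d(\theta(\xi))+d\theta(\xi,df).
\]
It is surjective, as one sees on multiples of a local Reeb field. Its kernel $\CN_f$ is a sheaf of vector spaces with $H^0(\CN_f)=T_{[f]}\Leg_e$ and $h^0(\CN_f)-h^1(\CN_f)=D_e$. Hence $f$ is free if and only if $H^1(\CN_f)=0$.

Let $R=R(f)$ be the zero divisor of $df$. We call its points the \emph{branch points} of $f$. The restriction of $\nabla$ to $f^*F$ is $\CO_C$-linear with image $K\otimes f^*L(-R)$. Its kernel is a vector bundle $\CK\subset\CN_f$, whose fibre at $p\notin R$ is the symplectic orthogonal of $df(T_pC)$.

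\subsection{Adjoint varieties}
We recall some standard facts; see \cite{LM03,LM07}. Let $P^-\subset G$ be opposite to the stabilizer of a base point of $X$. Its unipotent radical $U$ is identified with the open Schubert cell, and $\Theta=X\setminus U$ is a prime divisor of class $H$. There is a symplectic space $(W,\omega)$ of dimension $2n$ such that
\[
U=W\times\BC,\qquad (w,z)(w',z')=(w+w',z+z'+\omega(w,w')),\qquad \theta=dz-\omega(w,dw).
\]
We write $\exp(w)=(w,0)$. The group $P^-$ contains $U\rtimes\BC^*$, where $\lambda\cdot(w,z)=(\lambda w,\lambda^2z)$. Its Levi factor has a unique closed orbit $Z\subset\BP(W)$:
\[
\begin{array}{c|ccccccc}
\fg&\mathfrak{sp}_{2n+2}&\so_{n+4}\ (n\geqslant3)&\fg_2&\mathfrak f_4&\mathfrak e_6&\mathfrak e_7&\mathfrak e_8\\ \hline
Z&\BP^{2n-1}&\BP^1\times Q^{n-2}&v_3(\BP^1)&LG(3,6)&Gr(3,6)&OG^+(6,12)&E_7/P_7
\end{array}
\]
We have $\dim Z=m-1$, and $\omega$ identifies $W$ with $H^0(Z,\CO(1))$. The affine cone $\widehat Z$ is normal, and it is Lagrangian unless $\fg=\mathfrak{sp}_{2n+2}$. Unless $\fg$ is orthogonal or $\fg_2$, the class $\CO(1)$ generates $\Pic Z$. For $\ell\in Z$, the closure of $\exp(\ell)$ is a line in $X$.

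For $\so_{n+4}$ we have $W=\BC^2\otimes V$, with $V$ a quadratic space of dimension $n$. The Legendrian quadrics meeting $U$ are the closures of the left cosets of the subgroups $\exp(x\otimes V)$, $x\in\BP^1$. For $\so_8$ there are three such decompositions of $W$, one for each factor of $Z=(\BP^1)^3$.

We call a subvariety of $Z$ \emph{isotropic} if its linear span is isotropic for $\omega$.

\begin{lemma}\label{Zlemma}\hfill
\begin{enumerate}
\item For $\ell\in Z$, every component of $Z\cap\ell^\perp$ contains $\ell$.
\item The isotropic prime divisors of $Z$ are the divisors $\{x\}\times Q^{n-2}$ for $\so_{n+4}$ (in any of the three decompositions if $n=4$), the lines $\BP^1\times\{q\}$ for $\so_7$, and the points for $\fg_2$.
\item The hyperplane class is not the sum of the classes of two isotropic prime divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
A Borel subgroup of the Levi factor that fixes $\ell$ preserves each component of $Z\cap\ell^\perp$, and $\ell$ is its only fixed point in $Z$. This gives (1).

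An isotropic prime divisor $\Gamma$ satisfies $h^0(\CO_Z(1)(-\Gamma))\geqslant n\geqslant2$. This is impossible if $\CO(1)$ generates $\Pic Z$. On $\BP^1\times Q^{n-2}$ with $n\geqslant4$, it forces $\Gamma$ to be a fibre of a projection to $\BP^1$. For $n=3$ we have $Z\cong\BP^1\times\BP^1$ with hyperplane class $(1,2)$, and $\Gamma$ must have class $(1,0)$ or $(0,1)$. All divisors listed are isotropic. This gives (2), and (3) is read off from the list.
\end{proof}

Let $\Theta^\circ$ be the open $P^-$-orbit in $\Theta$. We use $\zeta$ for a local coordinate on $C$. If $w=a/\zeta+w_0+w_1\zeta+\cdots$, then
\begin{equation}\label{expand}
\omega(w,dw)=\Big(-\frac{\omega(w_0,a)}{\zeta^2}+\frac{2\omega(a,w_1)}{\zeta}+\cdots\Big)d\zeta .
\end{equation}

\begin{lemma}\label{poles}
A Legendrian map $(w,z)$ from a punctured disc to $U$ extends to a map meeting $\Theta$ transversally at a point of $\Theta^\circ$ if and only if $w$ has a simple pole with residue in $\widehat Z\setminus0$. The same holds in families over any base.
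\end{lemma}

\begin{proof}
Consider the $G$-translates of the lines $\overline{\exp(\ell)}$. Those meeting $U$ form one $P^-$-orbit, and a general one avoids the codimension two set $\Theta\setminus\Theta^\circ$. So each of them meets $\Theta$ at one point, which lies in $\Theta^\circ$, and does so transversally. Let $a(\ell)$ be a local generator of the tautological bundle on $Z$. The map
\[
(\gamma,\ell,s)\mapsto\gamma\exp(a(\ell)/s),\qquad \gamma\in U,
\]
extends across $s=0$. It is smooth there, because it is transverse to $\Theta$ and maps $\{s=0\}$ equivariantly to the orbit $\Theta^\circ$. Hence the germs transverse to $\Theta^\circ$, also in families, are exactly those of the form $\gamma(\zeta)\exp(a(\zeta)/\zeta)$, with $\gamma$ and $a$ holomorphic maps to $U$ and $\widehat Z\setminus0$. For such a germ, $w$ has a simple pole with residue $a(0)$.

Conversely, let $w$ have a simple pole with residue $a\in\widehat Z\setminus0$. By \eqref{expand}, $z$ has polar part $\omega(w_0,a)/\zeta$. Thus $(w,z)\exp(-a/\zeta)$ is holomorphic.
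\end{proof}

Let $\Leg_e^\circ\subset\Leg_e$ be the open set of maps that meet $\Theta$ transversally and only along $\Theta^\circ$. By Kleiman's transversality theorem it meets every $G$-orbit. For $f=(w,z)\in\Leg^\circ_e$, the form $dw$ is a section of $K(2f^*\Theta)\otimes W$ with zero divisor $R(f)$.

\begin{definition}
The \emph{incidence divisor} $I(f)\subset C\times Z$ is the zero divisor of $dw$, regarded as a section of $K(2f^*\Theta)\boxtimes\CO_Z(1)$. We write $I(f)=R(f)\times Z+I^h(f)$.
\end{definition}

Every component of $I^h(f)$ dominates $C$. Over a pole with residue $a$, the fibre of $I(f)$ is $Z\cap a^\perp$. Over any other point $p\notin R(f)$, it is the hyperplane section $Z\cap\BP(\CK_p)$.

\subsection{Legendrian combs}
We now allow the residues to vanish.

\begin{definition}
For $0\leqslant N\leqslant e$, let $\CY_{e,N}$ be the scheme parametrizing distinct points $p_1,\dots,p_e\in C$, points $\ell_1,\dots,\ell_N\in Z$, and functions $w\in H^0(\CO(P))\otimes W$, $z\in H^0(\CO(P))$, where $P=\sum p_i$, such that:
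\begin{itemize}
\item $dz=\omega(w,dw)$;
\item the residue of $w$ at $p_i$ lies in $\ell_i$ for $i\leqslant N$, and in $\widehat Z$ for $i>N$;
\item for $i\leqslant N$ the form $\omega(\ell_i,dw)$, which is regular at $p_i$, vanishes there.
\end{itemize}
Let $\CV_e\subset\CY_{e,e}$ be the open set where $w$ is non-constant. Its points are called \emph{combs}. An index $i$ is a \emph{pole} if the residue at $p_i$ is non-zero, and a \emph{tooth} otherwise. The Legendrian map $f=(w,z)$ is the \emph{handle}. A comb without teeth is \emph{plain}.
\end{definition}

The degree of the handle is the number of poles, and the last condition says that each tooth $(p_i,\ell_i)$ lies on $I(f)$. At a pole the last condition follows from the first, by \eqref{expand}. By Lemma \ref{poles}, the open subscheme of plain combs is therefore an \'etale $S_e$-cover of $\Leg_e^\circ$.

\begin{lemma}\label{count}
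Let $e>2g-2$ and $N<e$. Locally, $\CY_{e,N}$ is the zero set of $s$ functions on a normal variety of dimension $D_e+s$, for some $s$. Moreover, $\CV_e$ has dimension at least $D_e$ at every point.
\end{lemma}

\begin{proof}
Choose an effective divisor $E$ of degree $2g$ disjoint from $P$. Allow $w\in H^0(\CO(P+E))\otimes W$ and impose only the condition on residues. The resulting variety is locally the product of $\widehat Z^{e-N}$ with a smooth variety, and it has dimension
\[
e+me+2n(g+1)+(e+1-g).
\]
Regularity of $w$ along $E$ amounts to $4ng$ equations, and the last condition of the definition to $N$ equations. When these hold, $dz-\omega(w,dw)$ is a section of $K(2P)$ with no residue at $p_1,\dots,p_N$. Its vanishing amounts to $2e+g-1-N$ equations. The difference is $D_e$.

Every comb has a pole, say the index $e$. Near such a comb, $\CV_e$ is isomorphic to $\CY_{e,e-1}$.
\end{proof}

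Fix a comb with handle $f$ and set of teeth $J$. Over $f^{-1}(U)$, write a section $\xi=(v,\dot z)$ of $f^*T_X$ as a pair $(v,h)$ with $h=\theta(\xi)=\dot z-\omega(w,v)$. Then
\[
\nabla\xi=dh-2\omega(v,dw).
\]
Let $\CN\supset\CN_f$ be the sheaf of solutions of $\nabla\xi=0$ in which, for each $j\in J$, the function $v$ may have a simple pole at $p_j$ with residue in $\ell_j$. For such $v$ the form $\omega(v,dw)$ is regular at $p_j$, so a holomorphic $h$ always exists locally. Thus $\CN/\CN_f$ has length $|J|$. Let $a_j$ span $\ell_j$, and let $\sigma_j$ be the local equation $\omega(a(\ell),dw/d\zeta)$ of $I(f)$ at $(p_j,\ell_j)$, where $a(\ell_j)=a_j$.

\begin{lemma}\label{tangent}
Suppose that $e>2g-2$, that $H^1(\CN)=0$, and that the linear forms
\begin{equation}\label{tootheq}
d\sigma_j(\dot p_j,\dot\ell_j)+\omega(a_j,dv/d\zeta)(p_j),\qquad j\in J,
\end{equation}
on $H^0(\CN)\oplus\bigoplus_{j\in J}T_{(p_j,\ell_j)}(C\times Z)$ are independent. Then $\CV_e$ is smooth of dimension $D_e$ at the comb.
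\end{lemma}

\begin{proof}
A tangent vector to $\CV_e$ gives a variation of $(w,z)$. By Lemma \ref{poles} this is a section of $\CN_f$ away from the teeth, and it determines $(\dot p_i,\dot\ell_i)$ for each pole $i$. At the teeth it is a section of $\CN$. So the tangent space embeds in the displayed direct sum, and it is annihilated by the forms \eqref{tootheq}, which linearize the last condition in the definition of a comb. As $h^0(\CN)=D_{e-|J|}+|J|$, its dimension is at most $D_{e-|J|}+m|J|=D_e$. Now apply Lemma \ref{count}.
\end{proof}

\subsection{Grothendieck's connectedness theorem}
We use the following form of the theorem. It follows from the local statement, since the completed local rings of a normal variety are domains.

\begin{theorem}[{\cite[XIII, Th\'eor\`eme 2.1]{SGA2}, \cite[\S3.1]{FOV99}}]\label{groth}
Let $Y$ be a connected scheme of finite type over $\BC$. Suppose that near each point, $Y$ is the zero set of $s$ functions on a normal variety of dimension $d+s$, for some $s$. Then every component of $Y$ has dimension at least $d$. If $Y$ is reducible, two of its components meet in dimension at least $d-1$.
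\end{theorem}

\section{The defect of a family}\label{defect}

\begin{definition}
A \emph{family} is an irreducible closed subvariety $\Sigma\subset\CV_e$ invariant under $U\rtimes\BC^*$. Its poles and teeth are those of its general member, and it is \emph{plain} if that member is. If it has $e'$ poles and $t$ teeth, its \emph{defect} is
\[
\delta(\Sigma)=me'+(m-1)t-\dim\Sigma .
\]
It is \emph{$N$-generic} if it dominates $(C\times Z)^S$ for some set $S$ of $N$ poles.
\end{definition}

Forgetting the teeth and taking the closure gives a plain family $\Sigma^\flat\subset\CV_{e'}$. Since $\dim I(f)=m-1$, we have
\begin{equation}\label{handle}
\delta(\Sigma)=\delta(\Sigma^\flat)+\big(\text{codimension in $I(f)^t$ of the fibre over a general }f\in\Sigma^\flat\big).
\end{equation}
An irreducible closed $G$-invariant subset of $\Leg_e$ determines a plain family of the same dimension, up to renumbering of the poles. We use the same terminology for both.

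\begin{lemma}[Breaking lemma]\label{break}
Let $\Sigma$ be a family with $e'$ poles which dominates $(C\times Z)^S$. Suppose that $\nu$ teeth of its general member lie over branch points of the handle, and that
\[
(m-1)(e'-|S|)\geqslant\delta(\Sigma)+\nu+m+2n+2 .
\]
Then for every pole $i$ there is a family $\Sigma'\subset\Sigma$ of codimension one which dominates $(C\times Z)^S$ and has a tooth at $i$. If $\Sigma'$ has $j$ more teeth than $\Sigma$, then $\delta(\Sigma')=\delta(\Sigma)-(j-1)$.
\end{lemma}

\begin{proof}
Let $t$ be the number of teeth. Through a general point of $\Sigma$, take a component $\Phi$ of the locus where all the $p_k$, and the $\ell_k$ for $k\in S$, are fixed. Then
\[
\dim\Phi\geqslant\dim\Sigma-(e'+t)-(m-1)|S|.
\]
For fixed $P$, the combs modulo $U\rtimes\BC^*$ form a closed subset of $Z^e\times\BP(H^0(K(2P))\otimes W)$, through the map $((\ell_k),[dw])$. Hence the image of $\Phi$ in the projective space is closed. Given $[dw]$ for a general point of $\Phi$, the directions at the poles are determined. The direction of a tooth has at most $m-2$ parameters, or $m-1$ over a branch point. So the image has dimension at least
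\[
\dim\Phi-(2n+2)-(m-2)t-\nu\geqslant(m-1)(e'-|S|)-\delta(\Sigma)-\nu-(2n+2)\geqslant m.
\]
The residue at $p_i$ depends linearly on $dw$ and lies in the $m$-dimensional cone $\widehat Z$. Its vanishing is thus given set-theoretically by $m$ linear forms, and it vanishes at some point of $\Phi$.

It follows that the locus in $\Sigma$ where $i$ is a tooth dominates $(C\times Z)^S$. This locus is the zero set of a section of a line bundle, since the residue lies in $\ell_i$. We let $\Sigma'$ be a dominating component. The formula for the defect is immediate.
\end{proof}

\begin{corollary}\label{lower}
There is a constant $c_0\geqslant0$ such that every family has defect at least $-c_0$.
\end{corollary}

\begin{proof}
By \eqref{handle} we may assume that $\Sigma$ is plain with $\delta(\Sigma)<0$. As long as its degree is at least $m+2n+2$, apply Lemma \ref{break} with $S=\emptyset$ and replace $\Sigma$ by $(\Sigma')^\flat$. This lowers the degree and does not raise the defect. In bounded degree, the dimension of a family is bounded.
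\end{proof}

\begin{construction}\label{chain}
Fix $c\geqslant0$ and put $b=c+c_0$. Let $\Sigma_0$ be an $N$-generic plain family of defect at most $c$, and mark $N$ poles which witness this. As long as $\Sigma_r$ has degree at least $N+c+m+2n+2$, apply Lemma \ref{break} to an unmarked pole, with $S$ the set of surviving marked poles, and put $\Sigma_{r+1}=(\Sigma_r')^\flat$. This gives a chain of plain families which ends in bounded degree.

Call a step \emph{exceptional} if the defect drops. A step that creates $j$ teeth lowers the defect by at least $j-1$ and destroys at most $j-1$ marked poles. By Corollary \ref{lower}:
\begin{itemize}
\item there are at most $b$ exceptional steps, and together they create at most $2b$ teeth;
\item every $\Sigma_r$ is $(N-b)$-generic of defect at most $c$.
\end{itemize}
In any other step, \eqref{handle} shows that a general member of $\Sigma_r'$ consists of a general $f\in\Sigma_{r+1}$ and one tooth, which is a general point of a component of $I(f)$. The step is \emph{horizontal} if that component dominates $C$, and \emph{vertical} otherwise.
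\end{construction}

\section{Accumulating components}\label{accum}

\subsection{Maps to Legendrian quadrics}
Let $\fg=\so_{n+4}$ and fix one family of Legendrian quadrics. The maps to its members form a closed $G$-invariant subset $N_e\subset\Leg_e$. It is not $2$-generic, since all residues of such a map have the same image in $\BP^1$.

\begin{prop}\label{quadric}
For large $e$, the locus $N_e$ is irreducible of dimension $D_e+(n+2)g$.
\end{prop}

\begin{proof}
Up to the action of $U$, a member of $N_e\cap\Leg_e^\circ$ is $\exp(x\otimes y)$. Here $x\in\BP^1$, and $y$ is a $V$-valued function with simple poles $p_i$ and non-zero residues $q_i$ in the null cone $\widehat Q\subset V$. Modulo constants, such functions form an open subset of
\[
Y=\Big\{(p_i,q_i)_{i\leqslant e}\ \Big|\ p_i\text{ distinct},\ q_i\in\widehat Q,\ \sum_i\eta(p_i)q_i=0\text{ for all }\eta\in H^0(K)\Big\}.
\]
This scheme is cut out by $ng$ equations in a normal variety of dimension $ne$. It is connected, because we can scale the $q_i$ to zero.

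Stratify by the set of vanishing $q_i$. If the equations have dependent differentials at a point of a stratum, there is a non-zero $\eta\in H^0(K)\otimes V$ with $\eta(p_i)\in\BC q_i$ whenever $q_i\neq0$. Such points form a set of dimension at most $2e+O(1)$. Elsewhere, a stratum of $Y$ with $j$ vanishing residues is smooth of dimension $n(e-g)-(n-1)j$. As $n\geqslant3$, for large $e$ the scheme $Y$ is smooth of dimension $n(e-g)$ outside a set of dimension at most $n(e-g)-2$. By Theorem \ref{groth} it is irreducible. Thus $N_e$ is irreducible of dimension $n(e-g)+2n+2=D_e+(n+2)g$.
\end{proof}

\subsection{Families that are not generic}

\begin{theorem}\label{dichotomy}
Fix $c$ and $N$. There is a constant $r$ such that the following holds for large $e$. If $\Sigma\subset\CV_e$ is a plain family of defect at most $c$ which is not $N$-generic, then either its general member maps to a Legendrian quadric, or $\fg\in\{\so_7,\fg_2\}$ and its general member is $r$-ruled.
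\end{theorem}

\begin{proof}
Let $(p_i,\ell_i,w,z)$ be a general member. We say ``almost all $i$'' for all but a bounded number of indices.

\smallskip
\noindent\emph{Step 1: an isotropic subbundle.}
Let $S$ be a maximal set such that $\Sigma$ dominates $(C\times Z)^S$. Then $|S|<N$, and each further pair $(p_i,\ell_i)$ adds at most $m-1$ parameters. So the image of $\Sigma$ in $(C\times Z)^e$ has dimension at most $(m-1)e+N$, and the fibres have dimension at least $e-c-N$.

Let $\Omega$ be the vector space of forms $d\tilde w$, where $\tilde w\in H^0(\CO(P))\otimes W$ has residue in $\ell_i$ and satisfies $\omega(\ell_i,d\tilde w)(p_i)=0$ for all $i$. The residues of $\tilde w$ embed $\Omega$ in $\bigoplus\ell_i\cong\BC^e$. By the preceding estimate, its codimension is at most $\kappa=c+N+2n+1$. By row reduction, $\Omega$ is spanned by forms with at most $\kappa+1$ poles, each of order two.

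Let $\CS\subset W\otimes\CO_C$ be the subbundle generically spanned by $\Omega$. At most $2n$ of the above forms suffice to span it generically. Hence $\CS$ has bounded degree, and outside a bounded set of points these forms are regular and span its fibres. It follows that $\ell_i\subset\CS_{p_i}^\perp$ for almost all $i$. On the other hand, $dw\in\Omega$ has leading coefficient spanning $\ell_i$ at $p_i$, so $\ell_i\subset\CS_{p_i}$ for all $i$. Let $\CI$ be the subbundle that agrees generically with $\CS\cap\CS^\perp$. It is isotropic of bounded degree, and almost all $(p_i,\ell_i)$ lie on
\[
\Delta=\BP(\CI)\cap(C\times Z)\subsetneq C\times Z.
\]

The subbundles $\CI$ depend on a bounded number of parameters. If $j$ of the points $(p_i,\ell_i)$ lie on components of $\Delta$ of dimension at most $m-2$, then counting $e$ more parameters for the residues gives $\dim\Sigma\leqslant me-j+O(1)$. So $j$ is bounded, and almost all $(p_i,\ell_i)$ lie on the divisorial part of $\Delta$. This part contains no fibre $\{p\}\times Z$, as $Z$ spans $W$. Thus for large $e$ and general $p$, the space $\BP(\CI_p)$ contains one of the divisors in Lemma \ref{Zlemma}(2).

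\smallskip
\noindent\emph{Step 2: the divisor is $\{x\}\times Q^{n-2}$.}
Its span $x\otimes V$ is Lagrangian, and $\CI\subset\CS\subset\CI^\perp$. So $\CS_p=x(p)\otimes V$ for a morphism $x:C\to\BP^1$ of bounded degree. In a general basis of $\BC^2$ we can write $w=(y_1,y_2)$ with $dy_2=x\,dy_1$, where $x$ is finite at each $p_i$. The form $dy_1$ has a double pole without residue at $p_i$. Since $dy_2$ has no residue either, $dx(p_i)=0$. For large $e$ this forces $x$ to be constant. Then $w-w_0$ takes values in $x\otimes V$ for a constant $w_0$, and $dz=\omega(w_0,dw)$. So the curve lies in a left coset of $\exp(x\otimes V)$.

\smallskip
\noindent\emph{Step 3: the remaining cases.}
Now $\fg$ is $\so_7$ or $\fg_2$, and the divisor is a line $\BP^1\times\{q\}$ or a point. Two distinct divisors of this kind are not orthogonal. Hence the divisorial part of $\Delta$ is $\BP(\Pi)$ for a subbundle $\Pi$ of rank $n-1$. It has bounded degree, since $\Pi_p$ is determined algebraically by $\CI_p$. The closure of $f(p)\exp(\Pi_p)$ is an $(n-1)$-plane $\Lambda(p)\subset X$ through $f(p)$. It remains to bound the degree of $\Lambda$.

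Let $\pi$ be the projection of $w$ to $\Pi$ along a fixed general complement. The projector has bounded degree. We have
\[
f\cdot\exp(-\pi)=\big(w-\pi,\ z-\omega(w-\pi,\pi)\big).
\]
For almost all $i$, near $p_i$ we have $\pi=a(\zeta)/\zeta$, where $a(\zeta)\in\widehat Z$ is holomorphic and $a(0)$ is the residue of $w$. Since $\widehat Z$ is Lagrangian, $\omega(a'(0),a(0))=0$. By \eqref{expand}, both entries above are then regular at $p_i$. So $f\cdot\exp(-\pi)$ has polar divisor of bounded degree. Together with $\Pi$ it determines $\Lambda$ rationally, and hence $\Lambda$ has bounded degree.
\end{proof}

\section{The main component}\label{maincomp}

\subsection{Branch points and the incidence divisor}
We analyze a step of Construction \ref{chain} by choosing an arc in $\Sigma_r$, with parameter $t$, whose members $f_t$ for $t\neq0$ are general and whose limit is a general point of $\Sigma_r'$. Let $f_0$ be the handle of the limit and $(p,\ell)$ one of its teeth. In a coordinate $\zeta$ centered at the corresponding pole of $f_t$, we have
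\begin{equation}\label{neck}
\zeta^2\,\frac{dw_t}{d\zeta}=-\lambda(t)a(t)+\zeta^2u_t(\zeta).
\end{equation}
All terms on the right are holomorphic, $\lambda$ has an isolated zero at $t=0$, the vector $a(0)$ spans $\ell$, and $u_0=dw_0/d\zeta$. We put $a=a(0)$ and $u=u_0(0)$.

\begin{lemma}\label{branch}
For every $c$ there are $N$ and $\rho$ such that a general member $f$ of any $N$-generic plain family of defect at most $c$ has $\deg R(f)\leqslant\rho$. Moreover, if Construction \ref{chain} is run with any fixed number $N'\geqslant N$ of marked poles, then the number of vertical steps is bounded.
\end{lemma}

\begin{proof}
We first arrange that $a$ and $u$ are not proportional in any horizontal step. This is automatic if $m\geqslant3$, since the tooth then moves in a variety of dimension at least two. If $m=2$, then $\fg=\fg_2$, and we must exclude families in which $[dw]$ defines a map $x:C\to Z\cong\BP^1$. If $x$ is constant, such a family is not $2$-generic. Otherwise let $\epsilon=\deg x$. As $dw$ has no residues, every pole is a critical point of $x$. So $e\leqslant2\epsilon+2g-2$, and $x$ determines $P$ up to finitely many choices. The form $dw$ is a section of $K(2P)\otimes x^*\CO_{\BP^1}(-3)$. Hence the family has dimension at most
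\[
(2\epsilon+1)+(2e+2g-1-3\epsilon)+5,
\]
and defect at least $e/2-3g-4$. Every family in the chain has degree at least $N-b$, so this does not occur for large $N$.

Now compare $R(f_t)$ with $R(f_0)$. The limit of $dw_t$, as a section of $K(2P)\otimes W$, vanishes on $R(f_0)$ plus twice the points under the teeth. So a step with $j$ teeth has $\deg R(f_t)\leqslant\deg R(f_0)+2j$, and any excess arises near the teeth.

In a horizontal step, choose a holomorphic $a^*(t)\in W$ with $\omega(a^*(t),a(t))=0$ and $\omega(a^*(0),u)\neq0$. Then $\omega(a^*(t),dw_t)$ has no zero near $p$. Hence $\deg R(f_t)\leqslant\deg R(f_0)$.

In a vertical step, let $s$ be the multiplicity of $p$ in $R(f_0)$. Since $\ell$ is general in $Z$, the holomorphic form $\omega(a(t),dw_t)$ has exactly $s$ zeros near $p$. One of them is the pole $\zeta=0$, which is not a branch point. Hence $\deg R(f_t)\leqslant\deg R(f_0)-1$.

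Summing along the chain, $\deg R(f)$ plus the number of vertical steps is at most $4b$ plus the value of $\deg R$ for the last family. That family has bounded degree.
\end{proof}

\begin{prop}\label{prime}
For every $c$ there is $N$ such that $I^h(f)$ is a prime divisor for a general member $f$ of any $N$-generic plain family of defect at most $c$.
\end{prop}

\begin{proof}
An effective divisor on $C\times Z$ has a \emph{fibre class} in $\Pic Z$ and a non-negative \emph{degree}, namely its intersection number with $C\times\{\ell\}$. We must exclude decompositions into effective divisors
\[
I(f)=\nu A+B
\]
of two kinds: those with $\nu=2$ and $A$ of non-zero fibre class, and those with $\nu=1$ and both $A$ and $B$ of non-zero fibre class. We treat $\nu=2$ first. When treating $\nu=1$, we may then mark enough poles that $I^h$ is reduced for a general member of every family in the chain. By Lemma \ref{Zlemma}(3), for $\nu=1$ we may also assume that the fibre class of $B$ is not that of an isotropic prime divisor.

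Run Construction \ref{chain} with a fixed, sufficiently large number of marked poles. Consider a step with $j$ teeth, and suppose that the general member of $\Sigma_r$ has a decomposition as above. After a base change, the divisors $A_t,B_t$ along our arc have limits with
\[
\nu A_0+B_0=I(f_0)+2\sum_{\text{teeth }i}\{p_i\}\times Z .
\]
Removing the extra fibres from $A_0$ and $B_0$ gives a decomposition of $I(f_0)$ with the same fibre classes. The degree of $A$ drops by at most $2j$.

\smallskip
\noindent\emph{Claim. In a horizontal step the degree of $A$ does not drop.}

Let $\mu_A,\mu_B$ be the multiplicities of $\{p\}\times Z$ in $A_0,B_0$. Since $p$ is not a branch point, $\nu\mu_A+\mu_B=2$. We show that $\mu_A=0$. Near $p$, the section \eqref{neck} factors as $\alpha_t(\zeta)^\nu\beta_t(\zeta)$, where $\alpha,\beta$ are holomorphic in $(t,\zeta)$ and take values in the spaces of sections of the two fibre classes. After a base change, $\lambda=\varepsilon(t)^2$. Substitute $\zeta=\varepsilon\tau$, divide each factor by the largest possible power of $t$, and set $t=0$. We obtain
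\[
\tau^2u-a=\bar\alpha(\tau)^\nu\,\bar\beta(\tau).
\]
The coefficient of $\zeta^{\mu_A}$ in $\alpha_t$ is non-zero at $t=0$, so all higher terms disappear in the limit. Thus $\bar\alpha$ is a polynomial of degree at most $\mu_A$, and likewise $\deg\bar\beta\leqslant\mu_B$. Comparing degrees shows that both are equalities. Write $\bar\alpha_i,\bar\beta_i$ for the coefficients.

Suppose $\nu=2$ and $\mu_A=1$. Then $\bar\alpha_0\bar\alpha_1\bar\beta_0=0$, whereas $\bar\alpha_0^2\bar\beta_0=-a$ and $\bar\alpha_1^2\bar\beta_0=u$ are non-zero. This is impossible.

Suppose $\nu=1$. Since the tooth is general, the divisor $\dv(u)\subset Z$ is reduced, and $\ell$ is a general point of one component $\Gamma$ and lies on no other. By Lemma \ref{Zlemma}(1), the only possible common component of $\dv(u)$ and $\dv(a)=Z\cap\ell^\perp$ is $\Gamma$.

If $\mu_A=1$, then $u=\bar\alpha_1\bar\beta_1$, $a=-\bar\alpha_0\bar\beta_0$ and $\bar\alpha_1\bar\beta_0=-\bar\alpha_0\bar\beta_1$. So $ua=(\bar\alpha_1\bar\beta_0)^2$, and every component of $\dv(u)$ occurs in $\dv(a)$. But $\dv(u)$ has at least two components, a contradiction.

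If $\mu_A=2$, then $\bar\beta_0$ divides both $u$ and $a$. So $\dv(\bar\beta_0)=\Gamma$ and $\Gamma\subset\ell^\perp$. As $\ell$ is general in $\Gamma$, the divisor $\Gamma$ is isotropic. This contradicts our choice of $B$, and proves the claim.

\smallskip
At the end of the chain the degree of $A$ is bounded. By Lemma \ref{branch}, the steps that are not horizontal create a bounded number of teeth. Hence $A$ has bounded degree already for the original family, and it depends on a bounded number of parameters. The fibre of $A$ over a pole $p_i$ is a non-zero subdivisor of $Z\cap\ell_i^\perp$. By Lemma \ref{Zlemma}(1), $A$ therefore contains every point $(p_i,\ell_i)$. This is impossible for an $N$-generic family once $N$ exceeds the number of parameters.
\end{proof}

\subsection{Movable Bend-and-Break}
We now break repeatedly without forgetting the teeth.

\begin{prop}[Movable Bend-and-Break]\label{MBB}
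Fix $c\geqslant0$, put $b=c+c_0$, and let $N_0,\rho$ satisfy Lemma \ref{branch} and Proposition \ref{prime}. Fix $N\geqslant N_0+b$. Every $N$-generic family of defect at most $c$ contains a family $\Sigma^*$ whose general handle $f$ satisfies:
\begin{enumerate}
\item $N-b\leqslant\deg f<N+c+\rho+m+2n+2$;
\item $\deg R(f)\leqslant\rho$, and $I^h(f)$ is prime;
\item the fibre of $\Sigma^*$ over $f$ has codimension at most $b$ in $I(f)^{e-\deg f}$.
\end{enumerate}
\end{prop}

\begin{proof}
Mark $N$ poles and apply Lemma \ref{break} repeatedly to unmarked poles, with $S$ the set of surviving marked poles. The defect stays between $-c_0$ and $c$, so at most $b$ marked poles become teeth. At each stage the family of handles is thus $(N-b)$-generic of defect at most $c$, and satisfies (2). Distinct teeth lie over distinct points, so $\nu\leqslant\rho$ in Lemma \ref{break}. We can therefore continue until (1) holds. Finally, (3) follows from \eqref{handle} and Corollary \ref{lower}.
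\end{proof}

\begin{theorem}\label{smooth}
For all $c,k\geqslant0$ there is $N$ such that the following holds for large $e$. Every $N$-generic family $\Sigma\subset\CV_e$ of defect at most $c$ contains a comb at which $\CV_e$ is smooth of dimension $D_e$, and at which evaluation at $k$ suitable points of $C$ is a submersion $\CV_e\dashrightarrow X^k$.
\end{theorem}

\begin{proof}
With the notation of Proposition \ref{MBB}, choose $N\geqslant N_0+b$ so that
\begin{equation}\label{Nlarge}
N-b>2g-2+2(2b+2\rho+k)+2\rho .
\end{equation}
Take a comb that is a generic point of $\Sigma^*$ over a countable field of definition. Let $f$ be its handle, and let $\Bbbk\subset\BC$ be the algebraic closure of the field generated over it by $f$.

Call a tooth \emph{special} if it is not a generic point of $I^h(f)$ over $\Bbbk$. By Proposition \ref{MBB}, at most $b$ teeth have transcendence degree less than $m-1$ over $\Bbbk$, and at most $\rho$ lie over $R=R(f)$. So there are at most $b+\rho$ special teeth. Choose distinct points $q_1,\dots,q_k\in C(\Bbbk)$ outside $P$ and $R$, and put
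\[
T=q_1+\dots+q_k+2\sum_{j\text{ special}}p_j .
\]

\smallskip
\noindent\emph{Step 1: modifying $\CK$.}
Order the teeth with the special ones first. By Proposition \ref{MBB}(3), all but $b$ of the non-special teeth are generic in $I^h(f)$ over the field generated by $\Bbbk$ and the preceding teeth. Starting from $\CK'=\CK$, we enlarge $\CK'$ at each such tooth $(p,\ell)$ in turn, by allowing a simple pole at $p$ with residue in $\ell\subset\CK_p$.

By Serre duality, this replaces $H^1(\CK'(-T))^\vee=\Hom(\CK'(-T),K)$ by the subspace of those $\phi$ with $\phi_p(\ell)=0$. A general fibre of $I^h(f)$ is a reduced hyperplane section of $Z$, so it spans the hyperplane $\CK_p$. Since $I^h(f)$ is irreducible, a non-zero $\phi$ defined over the preceding field cannot vanish at the generic point $(p,\ell)$. Thus $h^1(\CK'(-T))$ drops at each of these teeth until it is zero. Initially it is bounded, because $\deg f$ and $\deg T$ are bounded. For large $e$ we therefore obtain a vector bundle $\CK\subset\CK'\subset\CN$ with $H^1(\CK'(-T))=0$.

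\smallskip
\noindent\emph{Step 2: the sheaf $\CN$.}
Let $\CN'\subset\CN$ consist of the sections $\xi$ that have poles only at the teeth used in Step 1, vanish on $T$, and satisfy $\theta(\xi)\in f^*L(-2T-2R)$. The sequence
\[
0\to\CK'(-T)\to\CN'\xrightarrow{\ \theta\ }f^*L(-2T-2R)\to0
\]
is exact. To check surjectivity, lift a local section on the right to $\xi_0\in f^*T_X(-2T-2R)$. Then $\nabla\xi_0$ vanishes on $T+R$, so it equals $\nabla\xi_1$ for some $\xi_1\in f^*F(-T)$, and $\xi_0-\xi_1$ is the required lift.

By \eqref{Nlarge} the line bundle on the right has degree greater than $2g-2$. Hence $H^1(\CN')=0$. As $\CN/\CN'$ has finite support, $H^1(\CN)=0$, and
\begin{equation}\label{onto}
H^0(\CN)\to H^0(\CN/\CN')\quad\text{is surjective.}
\end{equation}
Near a point of $T$, any holomorphic $v$ gives local sections $(v,h)$ of $\CN$, and the value of $h$ at that point is arbitrary. By \eqref{onto}, sections of $\CN$ therefore realize arbitrary values at the $q_i$, together with arbitrary holomorphic $1$-jets of $v$ at the special teeth.

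\smallskip
\noindent\emph{Step 3: conclusion.}
A non-special tooth is a smooth point of $I(f)$, so $d\sigma_j\neq0$ there. A linear relation among the forms \eqref{tootheq} can thus involve only special teeth, and Step 2 shows that it is trivial. By Lemma \ref{tangent}, $\CV_e$ is smooth of dimension $D_e$ at the comb, and its tangent space is the common kernel of these forms.

Given values at the $q_i$, choose a section of $\CN$ with these values whose $v$ vanishes to second order at the special teeth. Keep those teeth fixed, and solve \eqref{tootheq} for $(\dot p_j,\dot\ell_j)$ at the others. This shows that evaluation at the $q_i$ is a submersion.
\end{proof}

\subsection{Proof of main theorems}

\begin{theorem}\label{unique}
For every sufficiently large $N$, and $e$ large in terms of $N$, the scheme $\Leg_e$ has exactly one $N$-generic component.
\end{theorem}

\begin{proof}
Put $c=(2n+2)g$ and $b=c+c_0$, so that $D_e-1\geqslant me-c$. Take $N$ so large that Proposition \ref{prime} and Theorem \ref{smooth} apply to $(N-b)$-generic families of defect at most $c$.

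Let $Y\subset\CY_{e,N}$ be the preimage of a dense open subset of $(C\times Z)^N$. We choose this subset so that every component of $Y$, and every component of an intersection of two components, dominates $(C\times Z)^N$. The $\BC^*$-action contracts $Y$ to the non-empty irreducible locus $\{w=0,\ z=0\}$. Hence $Y$ is non-empty and connected.

Let $T\subset Y$ be an irreducible closed $U\rtimes\BC^*$-invariant subset that dominates $(C\times Z)^N$ and has dimension at least $D_e-1$. We claim that $T$ lies on only one component of $Y$, and that no residue vanishes identically on $T$ if $\dim T\geqslant D_e$.

The locus where $w$ is constant has dimension $e+O(1)$, which is less than $D_e-1$. So a general point of $T$ has a non-constant handle. Let $J$ be the set of indices whose residues vanish on $T$, and let $B\subset\CV_{e-|J|}$ be the plain family of handles. An index $j\in J$ contributes at most $m-1$ parameters if $j\leqslant N$, and at most one otherwise. In particular,
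\[
\dim T\leqslant\dim B+(m-1)|J| .
\]
So $\delta(B)\leqslant c-|J|$, and $|J|\leqslant b$ by Corollary \ref{lower}. Then $B$ is $(N-b)$-generic, and Theorem \ref{smooth} gives $\dim B\leqslant D_e-m|J|$. Hence $\dim T\leqslant D_e-|J|$. This proves the second part of the claim, and leaves three possibilities:
\begin{enumerate}[(i)]
\item $J=\emptyset$;
\item $J=\{j\}$ with $j\leqslant N$;
\item $J=\{j\}$ with $j>N$, $m=2$, and $T$ is birational to $B\times C$.
\end{enumerate}

Forgetting the $\ell_i$ with $i>N$ gives a proper surjection from $\CV_e$ to the locus in $\CY_{e,N}$ where $w$ is non-constant. Exactly one point of the scheme $\CV_e$ lies over the generic point of $T$. This is clear in cases (i) and (ii). In case (iii) it holds because $I^h(f)$ is an irreducible curve for general $f\in B$, by Proposition \ref{prime}. The closure of this point is an $(N-|J|)$-generic family of defect at most $c$. By Theorem \ref{smooth}, it lies on only one component of $\CV_e$. Any component of $Y$ containing $T$ is dominated by a component of $\CV_e$, which contains that point by properness. The claim follows.

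By Lemma \ref{count} and Theorem \ref{groth}, the claim implies that $Y$ is irreducible and that its general point is a plain comb. So exactly one component of the locus of plain combs dominates $(C\times Z)^N$ through the first $N$ poles. Every $N$-generic component of $\Leg_e$ gives such a component after renumbering the poles, and conversely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every component of $\Leg_e$ is $G$-invariant and has defect at most $c=(2n+2)g$. Fix $N\geqslant2$ as in Theorem \ref{unique}, and let $M_e$ be the $N$-generic component. For any fixed $N'\geqslant N$ and large $e$, the $N'$-generic component is also $N$-generic, so it equals $M_e$. By Theorem \ref{smooth}, $M_e$ is generically smooth of dimension $D_e$, and its members pass through $k$ general points.

Theorem \ref{dichotomy}, with constants $c$ and $N$, describes all other components. This proves the first and third cases. Let $\fg=\so_{n+4}$ with $n\geqslant4$. Then every other component lies in one of the loci $N_e$. By Proposition \ref{quadric}, these are irreducible of dimension $D_e+(n+2)g$. They are not contained in $M_e$, since they would then be equal to it, and they are not $2$-generic. So they are exactly the remaining components.

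For $n=4$ the three loci are distinct. Indeed, a map belonging to two of them has all its $\ell_i$ on one line of $(\BP^1)^3$, and such maps depend on at most $3e+O(1)$ parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonfree}]
We may replace $M$ by the closure of $G\cdot M$. Its defect is bounded, and it consists of non-free maps. By Theorem \ref{smooth} it is not $N$-generic for a suitable bounded $N$. Now apply Theorem \ref{dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
(1) By Theorem \ref{main}, $\Leg_e$ is an irreducible local complete intersection. By Theorem \ref{nonfree} with $c=3$, it is smooth in codimension three. So it is reduced and normal, and it is locally factorial by \cite[XI, Corollaire 3.14]{SGA2}.

Choose a family of smooth curves of genus $g$ over a smooth irreducible base $S$ in which every such curve occurs. The relative scheme of Legendrian maps has irreducible fibres of dimension $D_e$, and each of its components has dimension at least $D_e+\dim S$. Hence every component dominates $S$, and the scheme is irreducible. The embeddings form an open subset, which surjects onto the Hilbert scheme in question.

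(2) We prove by induction on $e$ that the locus of plain combs is irreducible and that its general member is a free immersion. This suffices, since a generically smooth local complete intersection is reduced. For $e=1$, a comb consists of a pole, a residue in $\widehat Z\setminus0$ and $2n+1$ constants, with no further conditions. These form a smooth irreducible variety of dimension $m+2n+2=D_1$.

Let $e\geqslant2$, and let $\Sigma$ be the closure of a component of the plain locus. Then $\delta(\Sigma)\leqslant-(2n+2)$. Since $(m-1)e\geqslant m$, Lemma \ref{break} with $S=\emptyset$ gives a divisor $\Sigma'\subset\Sigma$ with a tooth at the index $e$. By induction, plain families of lower degree have defect at least $-(2n+2)$. So $\Sigma'$ has just one tooth, its handle $f$ is a general plain comb of degree $e-1$, and the tooth is general in a component of $I(f)$.

The map $f$ is an immersion, and every hyperplane section of $Z$ is prime because $\CO(1)$ generates $\Pic Z$. Hence $I(f)$ is prime, and $\Sigma'$ does not depend on $\Sigma$. Since $f$ is free, $H^1(\CN)=0$. By Lemma \ref{tangent}, $\CV_e$ is smooth of dimension $D_e$ at a general point of $\Sigma'$. Thus $\Sigma$ is unique and its general member is free. That member is an immersion by the estimate for horizontal steps in the proof of Lemma \ref{branch}, which applies because $m\geqslant3$.
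\end{proof}

\end{document}
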